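\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.2in]{geometry}

\newcommand{\bR}{\mathbb R}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\bC}{\mathbb C}
\newcommand{\bF}{\mathbb F}
\newcommand{\cA}{\mathcal A}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\TQ}{T^{*}Q}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\Vol}{\operatorname{Vol}}
\def\co{\colon\thinspace}

\numberwithin{equation}{section}
\newtheorem{mainthm}{Theorem}
\newtheorem{maincor}[mainthm]{Corollary}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defin}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{example}[thm]{Example}

\title[Contractible orbits over aspherical manifolds]{Contractible periodic orbits in cotangent bundles of aspherical manifolds}
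\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section*{Introduction}

In \cite{Struwe}, refining a result of Hofer and Zehnder \cite{HZ}, Struwe showed that a proper Hamiltonian on $\bR^{2n}$ has a periodic orbit on almost every non-empty energy level. We study the corresponding question for the cotangent bundle of a closed connected manifold $Q$ of dimension $n \geq 2$, where one may ask in addition that the orbit be contractible. By a \emph{thickened hypersurface} we mean an embedding
\begin{equation*}
 \Sigma \times [0,1] \to \TQ,
\end{equation*}
with $\Sigma$ closed, connected, and of dimension $2n-1$. We say that $\TQ$ has the \emph{contractible almost existence property} if, for every thickened hypersurface and almost every $r \in [0,1]$, the image $\Sigma_r$ of $\Sigma \times \{r\}$ carries a closed characteristic which is contractible in $\TQ$.

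This property was established by Albers, Frauenfelder, and Oancea \cite{AFO} when the Hurewicz map $\pi_2(Q) \to H_2(Q)$ is non-zero, and by Frauenfelder and Pajitnov \cite{FP} when $Q$ is rationally inessential. Barraud, Damian, Humili\`ere, and Oancea \cite{BDHO} proved it for a restricted class of hypersurfaces whenever $Q$ is not aspherical. It fails if $Q$ admits a metric of non-positive curvature, since such a metric has no contractible closed geodesic. In the problem list \cite{Problems}, the last four authors conjecture that the property holds for every manifold which is not aspherical, and put forward asphericity as the borderline between existence and non-existence of contractible orbits.

Floer theory gives a good reason for drawing the line there. By Viterbo's theorem \cite{Viterbo,AS,Abouzaid}, the symplectic cohomology of $\TQ$ is the (twisted) homology of the free loop space. The results above exploit the difference between the space of contractible loops and its subspace of constant loops, and for an aspherical manifold these two spaces are homotopy equivalent. Our main result is that the borderline nevertheless lies elsewhere.

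\begin{mainthm} \label{thm:main}
For every $n \geq 6$, there is a closed aspherical smooth $n$-manifold $Q$ such that $\TQ$ has the contractible almost existence property. So does the cotangent bundle of the product of $Q$ with any closed aspherical manifold.
\end{mainthm}

No assumption is made about the position of the hypersurface or about its geometry. Using Sard's theorem, and the fact that a stable hypersurface has a thickening all of whose levels have conjugate characteristic foliations, we obtain:

\begin{maincor}
For these manifolds, every proper Hamiltonian on $\TQ$ has a non-constant contractible periodic orbit on almost every non-empty level. Every closed stable hypersurface of $\TQ$, in particular every closed hypersurface of contact type, carries a contractible closed characteristic. The cosphere bundle of $Q$ is therefore not hypertight.
\end{maincor}

The proof rests on the following observation:
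\begin{equation*}
\parbox{32em}{in an exact symplectic manifold, Floer theory for a Hamiltonian of bounded speed only visits loops of bounded size, so it accepts local systems which are only defined on such loops.}
\end{equation*}
The space of contractible loops of size at most $m$ can carry local systems which do not extend to all contractible loops, even when $Q$ is aspherical. We obtain them from $2$-spheres which are small but enclose an enormous volume. With these coefficients, the fundamental class of the constant loops vanishes among loops of size much less than $m$. On the other hand, if a set of levels of positive measure has no contractible closed characteristic, then a count of half-cylinders with boundary on cotangent fibres shows that this class survives up to a size proportional to $m$.

The manifolds are constructed in Section \ref{sec:spheres}, and the local systems in Section \ref{sec:local}. Section \ref{sec:floer} contains the analysis, and ends with the proof of Theorem \ref{thm:main}. The origins of the techniques, and the questions which we leave open, are discussed in Section \ref{sec:guide}.

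\section{Spheres enclosing large volumes} \label{sec:spheres}

\subsection{Forms of rapid growth}
Let $Q$ be a closed aspherical Riemannian manifold with base point $o$, and let $\Omega$ be a closed $3$-form on $Q$. For $\ell \geq 1$, a \emph{sphere of size $\ell$} is a smooth $\ell$-Lipschitz map $\sigma \co [0,1]^2 \to Q$ which equals $o$ near the boundary of the square. The pullback of $\Omega$ to the universal cover has a primitive $\Theta$, and we set
\begin{equation}
 \Vol_{\Omega}(\sigma) = \int \tilde{\sigma}^{*} \Theta,
\end{equation}
where $\tilde\sigma$ is a lift of $\sigma$. This is the integral of $\Omega$ over any ball which $\sigma$ bounds.

\begin{defin}
The form $\Omega$ has \emph{rapid growth} if, for every constant $C$, there is a sphere $\sigma$ of some size $\ell$ such that
\begin{equation}
 |\Vol_{\Omega}(\sigma)| > \exp(\exp(C\ell)).
\end{equation}
\end{defin}

This condition is preserved by pulling back to the product with a closed aspherical manifold. Theorem \ref{thm:main} thus follows from the next two results.

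\begin{thm} \label{thm:criterion}
If a closed aspherical manifold $Q$ carries a closed $3$-form of rapid growth, then $\TQ$ has the contractible almost existence property.
\end{thm}

\begin{thm} \label{thm:examples}
For every $n \geq 6$, there is a closed aspherical smooth $n$-manifold which carries a closed $3$-form of rapid growth.
\end{thm}

The rest of this section is devoted to the proof of Theorem \ref{thm:examples}.

\subsection{Patterns}
We write $BA$ for the geometric realisation of the nerve of a group $A$, so that subgroups give subcomplexes and elements give based loops. We say that $A$ has \emph{dimension at most $d$} if $BA$ is homotopy equivalent to a finite complex of dimension at most $d$. We shall repeatedly use Whitehead's theorem \cite[Theorem 1B.11]{Hatcher}: the homotopy pushout of connected aspherical complexes along $\pi_1$-injective maps is aspherical, and the fundamental groups of the pieces inject.

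A \emph{weighted pair} $(X,Z,V)$ consists of a connected aspherical CW complex $X$ whose fundamental group has dimension at most $3$, a connected based subcomplex $Z$, and a class $V \in H^3(X,Z;\bR)$. Since $\pi_2(Z) \cong \pi_3(X,Z)$, every map $S \co S^2 \to Z$ has a weight $V(S) \in \bR$, which depends only on its homotopy class in $Z$.

\begin{defin}
A \emph{pattern} in $(X,Z,V)$ is a regular cell decomposition of $S^2$ with oriented edges, together with the following data:
\begin{enumerate}
\item For each edge $e$, a group $A_e$ of dimension at most $1$, an automorphism $\phi_e$, and an element $x_e \in A_e$. For each face $T$, a group $A_T$ of dimension at most $2$ and an automorphism $\phi_T$.
\item Whenever $e \subset \partial T$, an injective homomorphism $A_e \to A_T$ intertwining $\phi_e$ and $\phi_T$. We require that the product of the elements $x_e^{\pm 1}$ read around $\partial T$ be trivial in $A_T$.
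\item Based cellular maps $BA_e \to Z$ and $BA_T \to Z$ which commute with the inclusions $BA_e \subset BA_T$, and are $\pi_1$-injective as maps to $X$.
\end{enumerate}
\end{defin}

For every $j \geq 0$, the product of the elements $\phi_e^j(x_e)^{\pm 1}$ around a face is again trivial. A pattern therefore determines maps
\begin{equation}
 S_j \co S^2 \to Z
\end{equation}
which send the edge $e$ to the loop $\phi_e^j(x_e)$, and whose restriction to $T$ factors through $BA_T$. They are well defined up to homotopy because $BA_T$ is aspherical.

Let $E$ be the free group on generators $a$ and $b$, let $\phi$ be the automorphism $a \mapsto ab$, $b \mapsto a$, and let $\chi \co E \to \bZ$ send both generators to $1$. The Fibonacci numbers
\begin{equation}
 f(j) = \chi(\phi^j(a))
\end{equation}
satisfy $f(j) \geq (3/2)^j$.

\begin{example} \label{ex:cube}
Let $X = BE \times BE \times BE$, let $Z$ be the set of points at least one of whose coordinates is the base point, and let $V = \chi \times \chi \times \chi$. Decompose $S^2$ as the boundary of a cube. Assign $(E,\phi,a)$ to each edge and $(E \times E, \phi \times \phi)$ to each face, and map these groups to the corresponding factors of $E^3$. The map $S_j$ bounds the product of three copies of the loop $\phi^j(a)$, so $|V(S_j)| = f(j)^3$.
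\end{example}

\subsection{Exponentiating a pattern}

\begin{prop} \label{prop:exponentiate}
Given a pattern in $(X,Z,V)$, there is a pattern in another weighted pair $(X',Z',V')$ whose spheres satisfy
\begin{equation}
 V'(S'_j) = V(S_{f(j)}) \quad \textrm{for all } j \geq 0.
\end{equation}
\end{prop}

\begin{proof}
We shall use several copies of $E$, distinguished by subscripts. If $w \in E$, we denote the corresponding element of a copy by the same subscript.

\emph{The new pair.} For each face $T$, form the semidirect product $A_T \rtimes E_T$ in which
\begin{equation} \label{eq:conjugation}
 w_T \, x \, w_T^{-1} = \phi_T^{\chi(w)}(x),
\end{equation}
and attach $B(A_T \rtimes E_T)$ to $Z \subset X$ along $BA_T$. We obtain a pair $(X_1,Z_1)$ with $X_1$ aspherical. There is a retraction from $\pi_1(X_1)$ to the free product of the groups $E_T$ which is trivial on $\pi_1(X)$.

Let $e$ be an edge, with adjacent faces $T$ and $T'$. The complex
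\begin{equation}
 W_e = B(A_e \rtimes E_T) \cup_{BA_e} B(A_e \rtimes E_{T'})
\end{equation}
is aspherical, has fundamental group $L_e = A_e \rtimes (E_T * E_{T'})$, and maps to $Z_1$. The homomorphism $L_e \to \pi_1(X_1)$ is injective: the retraction shows that its kernel lies in $A_e$, and $A_e$ injects. Now consider the group
\begin{equation}
 K_e = (A_e \rtimes E_e) \times (E_{eT} * E_{eT'}),
\end{equation}
in which $w_e$ acts on $A_e$ by $\phi_e^{\chi(w)}$. The identity of $A_e$ and the assignments
\begin{equation} \label{eq:doubling}
 w_T \mapsto w_e \, w_{eT}, \qquad w_{T'} \mapsto w_e \, w_{eT'}
\end{equation}
define a homomorphism $L_e \to K_e$. Projection to the second factor shows that it is injective, so $W_e$ is a subcomplex of $BK_e$. Define $(X',Z')$ by attaching $BK_e$ to $Z_1 \subset X_1$ along $W_e$, for every $e$.

The space $X'$ is aspherical, and $\pi_1(X)$ and the groups $K_e$ inject in $\pi_1(X')$. We have amalgamated groups of dimension at most $3$ along groups of dimension at most $2$, so $\pi_1(X')$ has dimension at most $3$. Since $X'/Z' = X/Z$, the class $V$ extends uniquely to a class $V' \in H^3(X',Z';\bR)$.

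\emph{The new pattern.} Inside each face $T$, draw a smaller copy $T^{\circ}$, with a vertex $v_T$ for each vertex $v$ of $T$. Subdivide each edge $e$, running from $v$ to $v'$, by two new vertices, so that it reads $v, v_e, v'_e, v'$. Whenever $v \in e \subset \partial T$, join both $v$ and $v_e$ to $v_T$. The region between $e$ and its copy in $T^\circ$ is thereby cut into two triangles and a quadrilateral. We label the cells as follows:
\begin{equation*}
\begin{array}{l|l@{\qquad}l|l}
\textrm{edge} & \textrm{label} & \textrm{face} & \textrm{label} \\ \hline
v_e v'_e, \ v_T v'_T & (A_e,\id,x_e) & T^{\circ} & (A_T,\id) \\
v\, v_T & (E_T,\phi,a_T) & v\, v_e v_T & (E_e \times E_{eT}, \phi \times \phi) \\
v\, v_e & (E_e,\phi,a_e) & v_e v'_e v'_T v_T & (A_e \times E_{eT}, \id \times \phi) \\
v_e v_T & (E_{eT},\phi,a_{eT}) & &
\end{array}
\end{equation*}
The entries which involve a single old vertex apply at both ends of $e$. The groups of the triangles and quadrilaterals are subgroups of $K_e$, and $E_T$ lies diagonally in $E_e \times E_{eT}$ by Equation \eqref{eq:doubling}. This provides compatible maps to $Z'$ which are $\pi_1$-injective in $X'$. The relations around the triangles and quadrilaterals are $a_T = a_e a_{eT}$ and $x_e a_{eT} = a_{eT} x_e$, so we have defined a pattern.

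\emph{Comparison of the spheres.} Set $w = \phi^j(a)$. The six new faces adjacent to an old edge $e$ form a disc, on which $S'_j$ factors through $BK_e$. Its boundary consists of the two paths $w_T x_e w_T^{-1}$ and $w_{T'} x_e w_{T'}^{-1}$. By Equation \eqref{eq:conjugation}, these represent $\phi_e^{f(j)}(x_e)$ in $A_e \rtimes E_T$ and in $A_e \rtimes E_{T'}$ respectively. Since $BK_e$ is aspherical, we may deform $S'_j$ on this disc, relative to its boundary, so that $e$ is sent to the loop $\phi_e^{f(j)}(x_e)$, and the two halves of the disc to $B(A_e \rtimes E_T)$ and $B(A_e \rtimes E_{T'})$.

After doing this for every edge, the restriction to an old face $T$ factors through $B(A_T \rtimes E_T)$, and has the same boundary values as $S_{f(j)}$. As this space is aspherical, $S'_j$ is homotopic to $S_{f(j)}$ in $Z'$.
\end{proof}

\subsection{From complexes to manifolds}

\begin{proof}[Proof of Theorem \ref{thm:examples}]
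Applying Proposition \ref{prop:exponentiate} three times to Example \ref{ex:cube}, we obtain a pattern in a weighted pair $(X,Z,V)$ with
\begin{equation} \label{eq:tower}
 |V(S_j)| = f(f(f(f(j))))^3.
\end{equation}
Let $P$ be obtained from the wedge of the spaces $BA_T$ by attaching, for each edge $e$, the reduced cylinder on $BA_e$ to the two adjacent faces. This space has the homotopy type of a finite complex and maps to $Z$. The automorphisms $\phi_e$ and $\phi_T$ induce a based self-map $\Phi$ of $P$. The sphere $S_0$ lifts, up to homotopy, to a sphere $S$ in $P$ such that $\Phi^j \circ S$ lifts $S_j$ for all $j$.

The space $X$ is homotopy equivalent to a finite $3$-complex. By a theorem of Stallings \cite{DR}, every finite $d$-complex is homotopy equivalent to a compact polyhedron in $\bR^{2d}$. For $n \geq 6$, the space $X$ is therefore homotopy equivalent to a compact smooth domain in $\bR^n$. Davis's reflection group trick \cite{Davis83}, \cite[Section 11.1]{Davis} shows that every compact aspherical smooth $n$-manifold with boundary is a retract of a closed aspherical smooth $n$-manifold. We thus have such a manifold $Q$, with maps $X \to Q \to X$ whose composition is homotopic to the identity.

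Let $\iota \co P \to Q$ be the resulting map. Replace $P$ by a homotopy equivalent compact manifold with boundary, and represent $\iota$, $\Phi$, and $S$ by smooth based maps, with $S$ defined on the square and constant near its boundary. The pullback of $V$ under $Q \to X$ is a relative cohomology class of the map $\iota$. It is represented by a closed $3$-form $\Omega$ on $Q$ and a $2$-form $\beta$ on $P$ such that $d\beta = \iota^*\Omega$. Writing $\sigma_j = \iota \circ \Phi^j \circ S$, we have
\begin{equation}
 V(S_j) = \Vol_{\Omega}(\sigma_j) - \int (\Phi^j \circ S)^* \beta.
\end{equation}
By the chain rule, there is a constant $C$ such that $\sigma_j$ has size $C^{j+1}$ and the last integral is bounded by $C^{2j+2}$. Equation \eqref{eq:tower} implies that $\log\log |\Vol_\Omega(\sigma_j)|$ is eventually larger than a positive multiple of $f(f(j))$, which grows faster than any exponential function of $j$.
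\end{proof}

\section{Local systems on spaces of short loops} \label{sec:local}

Scale the metric on $Q$ so that the convexity radius exceeds $100$, and write $S^1 = \bR/\bZ$. For a positive integer $m$, let $\Lambda_m$ be the space of contractible continuous loops $\gamma \co S^1 \to Q$ such that
\begin{equation}
 \textrm{the image of each interval } [i/m,(i+1)/m] \textrm{ has diameter less than } 1.
\end{equation}
We give it the uniform topology. It contains every contractible smooth loop of speed less than $m$, and in particular a copy of $Q$. If $\sigma$ is a sphere of size $\ell < m$, the loops $\sigma_\theta = \sigma(\theta,\cdot)$ form a closed curve in $\Lambda_m$, which we call the \emph{sweepout} of $\sigma$.

Our coefficients will be the field of fractions $\bF$ of the group ring $\bF_2[\bR]$. It has characteristic $2$, and its multiplicative group contains $\bR$. All local systems will have rank one over $\bF$.

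\subsection{Construction of the local system}

\begin{prop} \label{prop:local}
Let $Q$ be aspherical, and $\Omega$ a closed $3$-form. There is a constant $C_0$ with the following property. If $\sigma$ is a sphere of size $\ell$, $m \geq 10\ell$, and
\begin{equation} \label{eq:large}
 |\Vol_\Omega(\sigma)| > \exp(\exp(C_0 m)),
\end{equation}
then there is a local system on $\Lambda_m$ which is trivial on the constant loops, and has non-trivial monodromy along the sweepout of $\sigma$.
\end{prop}

\begin{proof}
It suffices to find a class in $H^1(\Lambda_m;\bR)$ which does not vanish on the sweepout. Indeed, evaluation at $0$ retracts $\Lambda_m$ to the constant loops and is constant on the sweepout, so we may then subtract a class pulled back from $Q$, and take the associated local system. Below, $C$ denotes constants which depend only on $Q$ and $\Omega$.

Fix a finite $1/2$-dense subset $\cN \subset Q$. For $v \in \cN^m$, set
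\begin{equation}
 U_v = \{ \gamma \in \Lambda_m \mid d(\gamma(i/m),v_i) < 1 \textrm{ for all } i \in \bZ/m\bZ \}.
\end{equation}
Let $K$ be the nerve of this open cover. It has $M \leq |\cN|^{2m}$ edges, and a partition of unity defines a map $\Lambda_m \to K$.

If $U_v$ is non-empty, let $\gamma_v$ be the piecewise geodesic with $\gamma_v(i/m) = v_i$. Its segments have length less than $3$, and it lies within distance $5$ of every element of $U_v$. In particular it is contractible. Ordering the vertices of $K$ and interpolating along short geodesics, we extend these loops to a map
\begin{equation}
 G \co K^{(2)} \times S^1 \to Q.
\end{equation}
For each triangle $\tau$, the restriction of $G$ to $\tau \times [i/m,(i+1)/m]$ has volume at most $C$. Since $Q$ is aspherical and the loops $\gamma_v$ are contractible, $G$ has a Lipschitz extension to $K^{(2)} \times D^2$. Define a real $1$-cochain on $K$ by
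\begin{equation}
 \eta(e) = \int_{e \times D^2} G^*\Omega.
\end{equation}
We have no control on $\eta$, but Stokes's theorem controls its coboundary:
\begin{equation}
 |\delta\eta(\tau)| = \Big| \int_{\tau \times S^1} G^*\Omega \Big| \leq Cm.
\end{equation}
Each row of the matrix of $\delta$ has three non-zero entries, equal to $\pm 1$, so all its minors are integers bounded by $3^M$. Applying Cramer's rule to a maximal invertible submatrix, we find a $1$-cochain $\eta'$ with
\begin{equation} \label{eq:cramer}
 \delta\eta' = \delta\eta, \qquad \max_e |\eta'(e)| \leq C m M 3^M.
\end{equation}

We now evaluate the cocycle $\eta - \eta'$ on the sweepout. For $j \in \bZ/m\bZ$, choose $v^j \in \cN^m$ with $d(v^j_i, \sigma(j/m,i/m)) \leq 1/2$. Since $m \geq 10\ell$, the loop $\sigma_\theta$ lies in $U_{v^j} \cap U_{v^{j+1}}$ whenever $\theta \in [j/m,(j+1)/m]$. The image of the sweepout in $K$ is therefore linearly homotopic to the closed edge path $\zeta$ with vertices $v^j$.

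The geodesic homotopy between the torus $G|\zeta \times S^1$ and the torus $\sigma$ consists of $m^2$ cubes, each of volume at most $C$. Together with $G|\zeta \times D^2$, it forms a solid torus with boundary $\sigma$. This solid torus lifts to the universal cover because its boundary does. We conclude that $\eta(\zeta)$ differs from $\pm\Vol_\Omega(\sigma)$ by at most $Cm^2$. By Equation \eqref{eq:cramer},
\begin{equation}
 |(\eta - \eta')(\zeta)| \geq |\Vol_\Omega(\sigma)| - Cm^2(1 + M3^M).
\end{equation}
For $C_0$ large enough, Equation \eqref{eq:large} implies that the right hand side is positive.
\end{proof}

\subsection{Vanishing of the fundamental class}
Fix a smooth triangulation of $Q$, with $n$-simplices $\Delta_1, \ldots, \Delta_N$.

\begin{defin}
A \emph{family of loops} consists of a finite polyhedral complex $Y$ containing the triangulated manifold $Q$ as a subcomplex, and a map $\Gamma \co Y \times S^1 \to Q$ which is smooth on the product of each closed cell with $S^1$. We require that every loop $\Gamma(y)$ be contractible, and that $\Gamma(q)$ be the constant loop at $q$ if $q \in Q$.
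\end{defin}

A family whose loops have speed less than $m$ defines a map $\Gamma \co Y \to \Lambda_m$.

\begin{prop} \label{prop:vanishing}
There is a constant $C_1 \geq 10$ with the following property. For every sphere $\sigma$ of size $\ell$, there is a family $(Y,\Gamma)$ of speed at most $C_1\ell$ such that
\begin{equation}
 H_*(Y;\Gamma^*\nu) = 0
\end{equation}
whenever $m > C_1\ell$ and $\nu$ is a local system on $\Lambda_m$ with non-trivial monodromy along the sweepout of $\sigma$.
\end{prop}

\begin{proof}
For each $i$, choose a smooth homotopy $h_i \co Q \times [0,1] \to Q$ from the identity to a map which sends $\Delta_i$ to $o$. Fix a smooth map $\kappa \co [0,1] \to [0,1]$ which equals $0$ near $0$ and $1$ near $1$. We call $t \mapsto h_i(q,\kappa(t))$ the $i$-th \emph{tail} at $q$. Consider
\begin{equation}
 Y_0 = \{ (q,\theta) \in Q \times (S^1)^N \mid \theta_i = 0 \textrm{ whenever } q \notin \Delta_i \},
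\end{equation}
which is a polyhedral complex once we subdivide the circle. We define $\Gamma(q,\theta)$ as a concatenation of $3N$ paths of equal duration. For $i = 1, \ldots, N$ in turn, we follow the $i$-th tail at $q$, then the loop $\sigma_{\theta_i}$, and then the $i$-th tail backwards. When $q \notin \Delta_i$, the middle path is understood to be constant at $h_i(q,1)$.

Let $Y$ be obtained by attaching $Q \times [0,1]$ to $Y_0$, identifying $Q \times \{1\}$ with the locus $\theta = 0$. At a point $(q,\tau)$ of this cylinder, we use the shortened tails $h_i(q,\tau\kappa(t))$ and constant middle paths. The loops over $Q \times \{0\}$ are constant. We have thus defined a family whose speed is bounded by $C_1\ell$, with $C_1$ independent of $\sigma$.

If $q \in \Delta_i$, consider the circle in $Y_0$ on which $\theta_i$ varies and the other angles vanish. Its image in $\Lambda_m$ is freely homotopic to the sweepout: shrink the other tails to $q$, then shrink the $i$-th tail to $o$, and finally reparametrise. The speed remains at most $C_1\ell$ during this homotopy, so $\Gamma^*\nu$ has non-trivial monodromy along the circle.

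Now filter $Y_0$ by the inverse images of the skeleta of $Q$. Over a simplex $\Delta$, we attach the product of $\Delta$ with a torus, which has one factor for each $i$ such that $\Delta \subset \Delta_i$. There is at least one such factor, and a non-trivial local system of rank one on a torus has vanishing homology. The homology of $Y_0$ therefore vanishes, and $Y$ deformation retracts to $Y_0$.
\end{proof}

\section{Half-cylinders with boundary on cotangent fibres} \label{sec:floer}

In this section we prove the following result, in which $Q$ need not be aspherical.

\begin{prop} \label{prop:survival}
Assume that $\TQ$ does not have the contractible almost existence property. There are a constant $c > 0$ and an integer $A > c$ such that, for every integer $k \geq 1$, every family $(Y,\Gamma)$ of speed less than $ck$, and every local system $\nu$ on $\Lambda_{Ak}$ which is trivial on the constant loops,
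\begin{equation}
 H_n(Y;\Gamma^*\nu) \neq 0.
\end{equation}
\end{prop}

We write $\pr \co \TQ \to Q$ for the projection, $\lambda = p\,dq$, $\omega = d\lambda$, and $\rho = |p|$. Our conventions for Hamiltonian vector fields and for the action are
\begin{equation}
 \omega(X_H,\cdot) = -dH, \qquad \cA(x) = \int_{S^1} x^*\lambda - H(x)\,dt.
\end{equation}

\subsection{Choice of Hamiltonians}
Fix a thickened hypersurface for which the property fails, and let $h$ be the function on it which equals $r$ on $\Sigma_r$. The set $P_k \subset [0,1]$ of levels on which $X_h$ has a contractible closed orbit of period at most $k$ is closed. By assumption, the complement of the union of these sets has positive measure, which we denote $2\mu$.

Since $H_{2n-1}(\TQ;\bZ/2\bZ) = 0$, the hypersurface bounds a compact domain. Reversing the parameter if necessary, we assume that $\Sigma_0$ bounds a compact domain $U$ whose interior is disjoint from the thickening. We make the following choices, none of which depends on $k$:
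\begin{enumerate}
\item A radius $R$ such that $U$ and the thickening lie in $\{\rho < R\}$. We set $D = \{\rho \leq 2R\}$ and $c = \mu/(4R)$.
\item A smooth convex function $b$ which vanishes on $[0,R]$ and has slope $c$ on $[2R,\infty)$.
\item A point $z$ in the interior of $U$ which projects to the interior of an $n$-simplex, and a function $\psi \co \TQ \to [0,1]$ supported in a Darboux ball in the interior of $U$, which equals $1$ only at $z$ and has a non-degenerate maximum there.
\item A compatible almost complex structure $J$ with $d\rho \circ J = -\lambda$ on $\{\rho \geq R\}$. Lengths in $\TQ$ are measured using $\omega(\cdot,J\cdot)$.
\end{enumerate}

Given $k$, choose a smooth function $g_k$ with values in $[0,1]$ and integral $\mu$, which is compactly supported in the open set $(0,1) \setminus P_k$. Let $F_k$ be the function on $\TQ$ which vanishes on $U$, equals $\int_0^r g_k$ on $\Sigma_r$, and equals $\mu$ elsewhere. Our Hamiltonian is
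\begin{equation}
 H = k(F_k + b \circ \rho) + \epsilon(1 - \psi).
\end{equation}
Here $\epsilon \in (0,1)$ is so small that $\epsilon\psi$ has no non-constant time-$1$ orbit, and that its Hessian at $z$ has norm less than $2\pi$. The function $H$ is non-negative and vanishes only at $z$, which is a non-degenerate orbit of action $0$. We have no control on the second derivatives of $H$, but since $g_k \leq 1$ there is a constant $B$, independent of $k$, such that
\begin{equation} \label{eq:speed}
 |X_H| \leq Bk \quad \textrm{on } D.
\end{equation}

\begin{lem} \label{lem:action}
No contractible time-$1$ orbit of $H$ has positive action.
\end{lem}

\begin{proof}
A constant orbit has action $-H \leq 0$, and there are no other orbits in $U$. A non-constant contractible orbit on $\Sigma_r$ would give a contractible orbit of $X_h$ of period $0 < kg_k(r) \leq k$, which is impossible because $g_k$ vanishes on $P_k$. The remaining non-constant orbits lie in $\{\rho > R\}$, and have action
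\begin{equation*}
 k\big(\rho\, b'(\rho) - b(\rho) - \mu\big) - \epsilon \leq k(2Rc - \mu) < 0. \qedhere
\end{equation*}
\end{proof}

For a smooth loop $\gamma$ of speed less than $ck$, let $\cM(\gamma)$ be the space of smooth maps $u \co (-\infty,0] \times S^1 \to \TQ$ such that
\begin{equation} \label{eq:floer}
 \partial_s u + J(\partial_t u - X_H) = 0, \qquad u(0,t) \in T^*_{\gamma(t)}Q, \qquad \lim_{s \to -\infty} u(s,\cdot) = z,
\end{equation}
where the limit is taken in $C^\infty$. For a solution of the first equation,
\begin{equation} \label{eq:density}
 |\partial_s u|^2 \, ds \wedge dt = d\big(u^*\lambda - H(u)\,dt\big).
\end{equation}
Writing $u(0,t) = (\gamma(t),p(t))$, we find that the energy is
\begin{equation} \label{eq:energy}
 \int |\partial_s u|^2 \, ds\, dt = \int_{S^1} \big( p(\dot\gamma) - H(u(0,t)) \big)\, dt.
\end{equation}

\subsection{The maximum principle and uniform continuity}

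\begin{lem} \label{lem:maximum}
Every element of $\cM(\gamma)$ has image in $D$.
\end{lem}

\begin{proof}
Otherwise, there is a value $r > 2R$ of $\rho \circ u$ which is regular both for this function and for its restriction to the boundary. The set $W = \{\rho \circ u \geq r\}$ is a compact surface with corners, on which $H$ differs from $ck\rho = \lambda(X_H)$ by a constant. Equation \eqref{eq:density} gives
\begin{equation}
 0 \leq \int_{\partial W} \lambda \circ (du - X_H \otimes dt).
\end{equation}
On the part of $\partial W$ where $s = 0$, the integrand is $(p(\dot\gamma) - ck|p|)\,dt \leq 0$. Let $\xi$ be a positive tangent vector to the part where $\rho \circ u = r$, which is not empty. Writing $j$ for the complex structure of the domain, we have
\begin{equation}
 \lambda\big((du - X_H \otimes dt)(\xi)\big) = -d\rho\big((du - X_H \otimes dt)(j\xi)\big) = -d(\rho \circ u)(j\xi).
\end{equation}
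This is negative because $j\xi$ points into $W$, which is a contradiction.
\end{proof}

The next estimate is what allows us to use local systems which are only defined on $\Lambda_{Ak}$. It involves neither the total energy nor the derivatives of $X_H$.

\begin{lem} \label{lem:holder}
The set of smooth maps $v \co (-\infty,0] \times \bR \to D$ satisfying
\begin{equation}
 |\partial_s v + J\partial_t v| \leq B, \qquad |\partial_t (\pr \circ v)(0,t)| \leq c
\end{equation}
is uniformly equicontinuous.
\end{lem}

\begin{proof}
In this proof, constants depend only on $Q$, $R$, $J$, $B$, and $c$. Fix a point of the half-plane, let $O_r$ be the intersection of the half-plane with the disc of radius $r$ about it, and set $e(r) = \int_{O_r} |dv|^2$. We have
\begin{equation} \label{eq:pointwise}
 |dv|^2 = |\partial_s v + J\partial_t v|^2 + 2\omega(\partial_s v,\partial_t v) \leq B^2 + 2\omega(\partial_s v,\partial_t v).
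\end{equation}
Moreover, $\lambda$ is bounded on $D$, and $|\lambda(\partial_t v)| \leq 2Rc$ along the line $s = 0$.

Let $\beta$ be a standard cutoff function which equals $1$ on $O_1$ and is supported in $O_2$. By Stokes's theorem,
\begin{equation}
 \int \beta^2 v^*\omega = \int_{s=0} \beta^2 v^*\lambda - 2\int \beta\, d\beta \wedge v^*\lambda \leq C + C\|\beta\, dv\|_{L^2}.
\end{equation}
With Equation \eqref{eq:pointwise}, this bounds $\|\beta\,dv\|_{L^2}$, and hence $e(1)$.

Next, every closed curve $x$ in $D$ satisfies
\begin{equation} \label{eq:isoperimetric}
 \Big| \int x^*\lambda \Big| \leq C \operatorname{length}(x)^2.
\end{equation}
For short curves this is seen in a chart, and for the others it follows from the bound on $\lambda$. For $r \leq 1$, let $L$ be the length of the image of the circular part of $\partial O_r$, so that $L^2 \leq 2\pi r\, e'(r)$ for almost every $r$. We claim that
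\begin{equation} \label{eq:boundary-term}
 \Big| \int_{\partial O_r} v^*\lambda \Big| \leq C(L^2 + r).
\end{equation}
If there is no straight part, this is Equation \eqref{eq:isoperimetric}. Otherwise, the straight part contributes at most $4Rcr$, and the ends of the circular part project to points of $Q$ at distance at most $2cr$. Close up the circular part by a horizontal path of length at most $Cr$, followed by a segment of length at most $C(L+r)$ in a fibre. Since $\lambda$ vanishes on the fibres, Equation \eqref{eq:isoperimetric} again gives the claim.

Equations \eqref{eq:pointwise} and \eqref{eq:boundary-term} yield a constant $\alpha \in (0,1/2]$ such that $\alpha\, e(r) \leq r(1 + e'(r))$. In other words, $(r^{-\alpha}e)' \geq -r^{-\alpha}$, and integrating from $r$ to $1$ gives
\begin{equation}
 e(r) \leq (e(1) + 2)\, r^{\alpha}.
\end{equation}
After reflecting $v$ across the boundary, Morrey's Dirichlet growth theorem \cite[Theorem 7.19]{GT} converts this into a uniform local H\"older bound with exponent $\alpha/2$.
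\end{proof}

By Equation \eqref{eq:speed} and Lemma \ref{lem:maximum}, this applies to $v(s,t) = u(s/k,t/k)$. We may therefore fix an integer $A > c$, \emph{independent of $k$}, such that
\begin{equation} \label{eq:stays}
 \pr \circ\, u(s,\cdot) \in \Lambda_{Ak} \quad \textrm{for all } s \leq 0 \textrm{ and } u \in \cM(\gamma),
\end{equation}
whenever $\gamma$ has speed less than $ck$. Each element of $\cM(\gamma)$ thus defines a path in $\Lambda_{Ak}$ from the constant loop $\pr(z)$ to $\gamma$.

\subsection{Compactness and transversality}
From now on $k$ is fixed.

\begin{lem} \label{lem:compact}
Let $\gamma_i$ converge in $C^\infty$ to a loop $\gamma$ of speed less than $ck$, and let $u_i \in \cM(\gamma_i)$. A subsequence converges to an element of $\cM(\gamma)$, uniformly with all derivatives.
\end{lem}

\begin{proof}
The images lie in $D$, the energies are at most $2Rck$ by Equation \eqref{eq:energy}, and Lemma \ref{lem:holder} excludes bubbling. The sequence, and any sequence of its translates, therefore has a subsequence converging in $C^\infty_{\mathrm{loc}}$. It remains to exclude breaking.

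Let $O$ be a closed ball about $z$ containing no other time-$1$ orbit. Assume that the least value $s_i$ for which $u_i(s_i,\cdot)$ meets $\partial O$ tends to $-\infty$ along a subsequence. The translates $u_i(s + s_i,t)$ subconverge to a Floer cylinder $v$ of finite energy, such that $v(s,\cdot)$ lies in $O$ for $s \leq 0$ and $v(0,\cdot)$ meets $\partial O$. It depends on $s$, since $O$ contains no orbit other than $z$, so its energy is positive. Along suitable sequences tending to $\pm\infty$, the loops $v(s,\cdot)$ converge to contractible orbits $x_\pm$, and $x_- = z$. Equation \eqref{eq:density} then shows that $\cA(x_+) > 0$, contradicting Lemma \ref{lem:action}.

As $O$ can be arbitrarily small, the maps $u_i$ converge to $z$ at $-\infty$ uniformly in $i$. Since $z$ is non-degenerate, they do so at a uniform exponential rate, which proves the result.
\end{proof}

Let $D_u$ be the linearisation of Equation \eqref{eq:floer} for fixed $\gamma$. It acts on sections of class $W^{1,p}$, $p > 2$, which are vertical along the boundary, and it is Fredholm because $z$ is non-degenerate (see \cite[Section 3]{AS}). The Hessian of $H$ at $z$ is small and positive definite, and the vertical distribution extends over the whole half-cylinder. The index is therefore that of the Cauchy--Riemann operator on $\bC^n$-valued functions on the disc which are real on the boundary and vanish at the centre:
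\begin{equation} \label{eq:index}
 \operatorname{ind}(D_u) = n - 2n = -n.
\end{equation}

\begin{lem} \label{lem:constant}
The union of the spaces $\cM(q)$ over all constant loops $q \in Q$ consists of the constant map at $z$. This solution is regular for the problem parametrised by $Q$.
\end{lem}

\begin{proof}
If $\gamma$ is constant, the right hand side of Equation \eqref{eq:energy} is non-positive, so $u \equiv z$. The parametrised problem has index $0$. Its kernel consists of the decaying solutions $\xi$ of the linearised equation for which $d\pr(\xi(0,t))$ is independent of $t$. These are solutions of Equation \eqref{eq:floer} in $T_z\TQ \cong T^*\bR^n$, for a constant loop and for the quadratic part of $H$. That quadratic form is non-negative, so the same energy identity shows that $\xi = 0$.
\end{proof}

Let $(Y,\Gamma)$ be a family of speed less than $ck$. We achieve transversality by moving the loops. Given $S^1$-dependent vector fields $V_1, \ldots, V_d$ on $Q$ and $w \in \bR^d$, let $\Gamma_w(y)(t)$ be the image of $\Gamma(y)(t)$ under the time-$1$ flow of $\sum w_i V_{i,t}$. For small $w$, these loops still have speed less than $ck$. For a closed cell $e$ of $Y$, set
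\begin{equation}
 \cM_w(e) = \{ (y,u) \mid y \in e, \ u \in \cM(\Gamma_w(y)) \}.
\end{equation}

\begin{lem} \label{lem:transverse}
The vector fields can be chosen so that, for almost every sufficiently small $w$, all the spaces $\cM_w(e)$ are regular. They are then compact manifolds with corners of dimension $\dim(e) - n$.
\end{lem}

\begin{proof}
Varying $\gamma$ along a vector field $V$ contributes to the linearisation the class of $D_u\xi$ in the cokernel, where $\xi$ is any section with $d\pr(\xi(0,t)) = V_t(\gamma(t))$. Every vector field along $\gamma$ arises in this way. An element $\eta$ of the kernel of the adjoint which annihilates all these classes therefore annihilates $D_u\xi$ for every compactly supported $\xi$, with no boundary condition. Integrating by parts, we find that $\eta$ vanishes on the boundary, and hence everywhere by unique continuation.

The moduli space at $w = 0$ is compact by Lemma \ref{lem:compact}, so finitely many vector fields span all the cokernels. The same lemma shows that they continue to do so for small $w$. The result follows from Sard's theorem and Equation \eqref{eq:index}.
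\end{proof}

\subsection{Construction of the cocycle}

\begin{proof}[Proof of Proposition \ref{prop:survival}]
Trivialise $\nu$ over the constant loops, and choose $w$ as in Lemma \ref{lem:transverse}. By Equation \eqref{eq:stays}, a point $(y,u) \in \cM_w(e)$ defines a path in $\Lambda_{Ak}$ from $\pr(z)$ to $\Gamma_w(y)$. We continue this path to $\Gamma(y)$ by scaling $w$ to zero. Parallel transport backwards along it gives an isomorphism
\begin{equation}
 \nu_{(y,u)} \co \nu_e \to \nu_{\pr(z)} = \bF,
\end{equation}
where $\nu_e$ is the line of flat sections of $\Gamma^*\nu$ over $e$. The path depends continuously on $(y,u)$, so this isomorphism is locally constant on $\cM_w(e)$.

If $e$ has dimension $n$, then $\cM_w(e)$ is finite. We define a linear map on cellular chains by
\begin{equation}
 \Psi \co C_n(Y;\Gamma^*\nu) = \bigoplus_{\dim(e) = n} \nu_e \to \bF, \qquad \Psi|\nu_e = \sum_{(y,u) \in \cM_w(e)} \nu_{(y,u)}.
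\end{equation}
The moduli spaces over cells of dimension less than $n$ are empty. If $e$ has dimension $n+1$, then $\cM_w(e)$ is therefore a compact $1$-manifold whose boundary is the disjoint union of the moduli spaces over the facets of $e$. The two ends of an interval give the same isomorphism, and $\bF$ has characteristic $2$, so $\Psi$ vanishes on boundaries.

The sum of the $n$-simplices of $Q$, each with coefficient $1$, is a cycle $[Q]$. If $w$ is small enough, Lemmas \ref{lem:compact} and \ref{lem:constant} show that exactly one solution lies over $Q$, and that it is uniformly close to $z$. Its path stays among the loops in a small convex ball about $\pr(z)$, which form a contractible subset of $\Lambda_{Ak}$. We conclude that $\Psi([Q]) = 1$, so $[Q]$ is not a boundary.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:criterion}]
Let $\Omega$ have rapid growth, and assume that the contractible almost existence property fails. Let $C_0$, $C_1$, $c$, and $A$ be the constants of Propositions \ref{prop:local}, \ref{prop:vanishing}, and \ref{prop:survival}. Choose a sphere $\sigma$, of size $\ell \geq 1$, such that
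\begin{equation}
 |\Vol_\Omega(\sigma)| > \exp\big(\exp\big(C_0 A(C_1/c + 1)\ell\big)\big).
\end{equation}
Let $k$ be the least integer with $ck > C_1\ell$, and set $m = Ak$. Then
\begin{equation}
 10\ell \leq C_1\ell < m \leq A(C_1/c + 1)\ell.
\end{equation}
Proposition \ref{prop:local} provides a local system $\nu$ on $\Lambda_m$ which is trivial on the constant loops and non-trivial along the sweepout. Proposition \ref{prop:vanishing} provides a family of speed less than $ck$ with $H_*(Y;\Gamma^*\nu) = 0$. This contradicts Proposition \ref{prop:survival}.
\end{proof}

Together with Theorem \ref{thm:examples}, this completes the proof of Theorem \ref{thm:main}.

\section{Guide to the literature} \label{sec:guide}

\subsection{Almost existence in cotangent bundles}
The subject begins with Hofer and Viterbo \cite{HV}, who treated hypersurfaces enclosing the zero section, without requiring contractibility. Almost existence is usually deduced from the finiteness of a Hofer--Zehnder capacity \cite{MS}. Irie \cite{Irie} proved such a finiteness result for manifolds with suitable circle actions. Some of these are aspherical, but the orbits he finds need not be contractible.

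The idea of killing the class of constant loops by a local system which is trivial on them is due to Albers, Frauenfelder, and Oancea \cite{AFO}, and was extended to differential graded coefficients in \cite{BDHO}. Their coefficients are defined on all contractible loops, which is why their arguments exclude aspherical manifolds.

\subsection{Contractible closed geodesics}
Gromov \cite{Gromov} and Nabutovsky \cite{Nabutovsky} showed that a fundamental group with a sufficiently hard word problem forces every Riemannian metric to have contractible closed geodesics. This is the closest antecedent of Theorem \ref{thm:main}, and it also relies on a feature of short loops which disappears among long ones. Their geodesics are local minima of the length, found by showing that its sublevel sets are disconnected. An arbitrary hypersurface has no such length functional, and we use the first cohomology of the sublevel sets instead of their components.

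\subsection{Half-cylinders}
The boundary condition in Equation \eqref{eq:floer} was introduced by Abbondandolo and Schwarz \cite{AS} for quadratic Hamiltonians. Abouzaid \cite[Chapter 5]{Abouzaid} uses families of cotangent fibres with linear Hamiltonians, and obtains compactness from the integrated maximum principle of \cite{ASeidel}. Lemma \ref{lem:maximum} is a version of that argument for a fibre which moves along the boundary. The shape of $H$ is that used for Viterbo's transfer map \cite{Viterbo}, and Lemma \ref{lem:holder} follows Morrey's classical method.

\subsection{Filling invariants}
Groups whose $2$-dimensional Dehn functions are iterated exponentials were constructed by Barnard, Brady, and Dani \cite{BBD}. Section \ref{sec:spheres} is a variant of their construction, arranged so that the volume is detected by a cohomology class. Equation \eqref{eq:doubling} is a form of Bieri's doubling trick, see \cite{BBMS}.

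\subsection{What remains open}
We do not address the conjecture of \cite{Problems} for manifolds which are not aspherical. Our argument gives no bound on periods which is uniform over all Hamiltonians, so it does not decide whether the disc cotangent bundles of our examples have finite $\pi_1$-sensitive Hofer--Zehnder capacity. Finally, we do not know whether there are examples of dimension less than $6$.

\end{document}
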